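\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\z}{\bar z}
\newcommand{\LL}{\bar L}
\newcommand{\ZZ}{\bar Z}
\newcommand{\Boxb}{\Box_b}
\newcommand{\HH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Rre}{Re}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Gaussian bounds for the
$\Boxb$-heat kernel and all of its derivatives on polynomial models in $\C^2$.
Integration by parts shows that $\Boxb e^{-s\Boxb}$ is a smoothing operator.
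After scaling, the geometric mean of this crude bound and Gaffney's $L^2$
inequality gives pointwise Gaussian decay. No earlier estimate for the heat
kernel, the Szeg\"o kernel, or the relative fundamental solution is used.
\end{abstract}

\title{Heat Kernels, Scaling and Gaussian Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

%
%
\section{Introduction}\label{sec:intro}
Our aim is to give an elementary proof of the main theorem of Boggess and Raich
\cite{BoRa10}, the Gaussian decay of the $\Boxb$-heat kernel on polynomial
models in $\C^2$. The tools are integration by parts, the Fourier transform, and
the spectral theorem.

\subsection{Polynomial models in $\C^2$}
\begin{defn}
Let $p:\C\to\R$ be a polynomial that is subharmonic and not harmonic. The
hypersurface $M=\{(z,w)\in\C^2:\Imm w=p(z)\}$ is called a
\textbf{polynomial model}.
\end{defn}
Throughout, $m=\deg p$. We use $(z,t)=(z,\Rre w)$ as coordinates, so that
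$M=\C\times\R=\R^3$ with Lebesgue measure. The CR structure is given by the
vector fields
\[
L=\frac{\p}{\p z}+i\frac{\p p}{\p z}\frac{\p}{\p t},
\qquad
\LL=\frac{\p}{\p\z}-i\frac{\p p}{\p\z}\frac{\p}{\p t}.
\]
We give $L$ the domain $\{u\in L^2(M):Lu\in L^2(M)\}$, and likewise for $\LL$.
Test functions are dense in the graph norm. Indeed, we may cut $u$ off in $z$ and
mollify it in $t$. Then $\p_tu$, and hence $\p_zu$, lies in $L^2$, so
$u\in H^1(\R^3)$, and we approximate in $H^1$ keeping the $z$-supports in a fixed
disc. It follows that $L^*=-\LL$. The Kohn Laplacian $\Boxb$ is the nonnegative
self-adjoint operator $-\LL L$ on $(0,1)$-forms and $-L\LL$ on functions.

\subsection{The $\Boxb$-heat kernel}
We write $\HH(s,\alpha,\beta)$ for the Schwartz kernel of $e^{-s\Boxb}$. The
Szeg\"o kernel $S(\alpha,\beta)$ is the kernel of the orthogonal projection $S$
onto $\ker\Boxb$. Most of our work concerns
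\[
K(s,\alpha,\beta)=-\frac{\p\HH}{\p s}(s,\alpha,\beta),
\qquad\text{the kernel of }\ \Boxb e^{-s\Boxb}.
\]

Nagel and Stein \cite{NaSt01} showed that $\HH$ decays rapidly away from the
diagonal. We know of three earlier proofs of Gaussian decay. That of Nagel and
M\"uller is unpublished; according to \cite{Str09}, it follows the method of
Jerison and S\'anchez-Calle \cite{JeSa86}. Boggess and Raich \cite{BoRa10} take a
Fourier transform in $t$ and control the growth of all derivatives in the dual
variable by an iterated Duhamel formula. They build on the kernel estimates of
\cite{NaSt01,Rai06,Rai07}. The simplest of the three, and the closest to ours, is
due to Street \cite{Str09}, who adapts Sikora's wave equation method
\cite{Sik04}. Its inputs are finite propagation speed and the theorem that $S$
and the relative fundamental solution of $\Boxb$ are nonisotropic smoothing
operators of orders $0$ and $2$ \cite{NRSW89,CNS92}. Street also treats compact
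hypersurfaces of finite type and obtains a better constant in the exponential
than we do.

The present proof needs neither the wave equation nor any of this kernel theory.
In place of the latter we prove a bound for local Sobolev norms of
$\Boxb e^{-s\Boxb}f$ that loses an unspecified power of $1/s$. The loss is
harmless. We scale so that $\max\{d(\alpha,\beta),\sqrt s\}=1$, where $d$ is the
control distance. Then either $s=1$, or the two points are a fixed distance apart
and an $L^2$ inequality supplies a factor $e^{-c/s}$.

Several ideas here come from earlier work. Estimating $\p\HH/\p s$ first and then
integrating in $s$ is the strategy of \cite{BoRa10}. Scaling to a bounded family
of polynomials is standard; see \cite{NRSW89}. The $L^2$ inequality and its proof
are those of Gaffney \cite{Gaf59} and Davies \cite{Dav92}, and it is well known
that such inequalities turn on-diagonal bounds into Gaussian ones
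\cite{Sik04,CoSi08}. Street \cite{Str24} has stressed that a non-sharp estimate
suffices for Gaussian bounds if it holds uniformly at all scales. His theorem
assumes hypoelliptic estimates for the heat operator, whereas $\p_s+\Boxb$ is not
hypoelliptic on $M$.

\subsection{Weighted operators on $L^2(\C)$}
The partial Fourier transform $\hat u(z,\tau)=\int_\R e^{-it\tau}u(z,t)\,dt$
carries $L$ and $\LL$ to
\[
Z_{\tau p}=\frac{\p}{\p z}-\tau\frac{\p p}{\p z},
\qquad
\ZZ_{\tau p}=\frac{\p}{\p\z}+\tau\frac{\p p}{\p\z}.
\]
Locally, the first operator controls a small power of $|\tau|$ when $\tau>0$, and
the second does so when $\tau<0$. Thus, whatever the sign of $\tau$, every second
term of the sequence $u,\,Lu,\,\LL Lu,\dots$ gains regularity, and a term lying
between two such terms inherits the gain. Only $u$ itself is left out. This is
why $K$ is smooth although $\HH$ is not. The mechanism is an elementary form of
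Kohn's microlocal analysis of $\bar\p_b$ \cite{Koh85}. The exchange of
$Z_{\tau p}$ and $\ZZ_{\tau p}$ under $\tau\mapsto-\tau$ is also exploited in
\cite{BoRa10}. We obtain the power of $|\tau|$ by a simple case of Kohn's method
of subelliptic multipliers \cite{Koh79}.

\subsection{Outline of the article}
Section \ref{sec:results} contains the statement of the main result, Theorem
\ref{thm:main}, and Section \ref{sec:scaling} describes the scaling. In Section
\ref{sec:unit} we state the smoothing estimate, Theorem \ref{thm:smooth}, and use
it to bound $K$ at unit scale. Theorem \ref{thm:main} is deduced in Section
\ref{sec:main}, and Theorem \ref{thm:smooth} is proved in Section
\ref{sec:smooth}.

%
%
\section{Results}\label{sec:results}

\subsection{The control metric on $M$}
Following the notation of \cite{BoRa10}, put
\begin{align*}
a_{jk}^z&=\frac1{j!\,k!}\frac{\p^{j+k}p(z)}{\p z^j\p\z^k},&
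T(w,z)&=-2\Imm\sum_{j\ge1}a_{j0}^z(w-z)^j,\\
\Lambda(z,\delta)&=\sum_{j,k\ge1}|a_{jk}^z|\delta^{j+k},&
\mu(z,\theta)&=\min_{j,k\ge1,\ a_{jk}^z\ne0}
\Big|\frac{\theta}{a_{jk}^z}\Big|^{\frac1{j+k}}.
\end{align*}
Since $p$ is not harmonic, $\Lambda(z,\delta)>0$ for $\delta>0$. For
$\alpha=(z,t_1)$ and $\beta=(w,t_2)$, set
\begin{equation}\label{eqn:metric}
d(\alpha,\beta)=|z-w|+\mu\big(z,t_1-t_2+T(w,z)\big),
\qquad
|B_d(\alpha,\delta)|=\delta^2\Lambda(z,\delta),
\end{equation}
and $V(\alpha,\beta)=|B_d(\alpha,d(\alpha,\beta))|$. The function $d$ is
continuous and vanishes only on the diagonal. The two quantities in
\eqref{eqn:metric} are globally comparable to the control distance and to the
volume of the control ball of radius $\delta$ \cite{NSW85,NaSt01}. As in
\cite{BoRa10}, we work with the explicit expressions. Passing to the control
metric changes only the constants in the theorem below.

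\subsection{The main theorem}
Let $X^0=L$ and $X^1=\LL$. For $J=(j_1,\dots,j_k)\in\{0,1\}^k$, write
$X^J=X^{j_1}\cdots X^{j_k}$ and $|J|=k$.

\begin{thm}\label{thm:main}
Let $\Boxb$ act on functions or on $(0,1)$-forms. There is a constant $c=c(m)>0$
with the following property. For all multiindices $J,J'$ and all integers
$j\ge0$, there is $C=C(m,J,J',j)$ such that
\begin{equation}\label{eqn:main1}
|X^J_\alpha X^{J'}_\beta\HH(s,\alpha,\beta)|
\le C\frac{e^{-c\,d(\alpha,\beta)^2/s}}{d(\alpha,\beta)^{|J|+|J'|}V(\alpha,\beta)}
\end{equation}
for $s>0$ and $\alpha\ne\beta$. If, in addition,
$X^J_\alpha X^{J'}_\beta\p_s^jS=0$, then
\begin{equation}\label{eqn:main2}
|X^J_\alpha X^{J'}_\beta\p_s^j\HH(s,\alpha,\beta)|
\le C\frac{e^{-c\,d(\alpha,\beta)^2/s}}{s^{j+\frac12(|J|+|J'|)}|B_d(\alpha,\sqrt s)|}
\end{equation}
for $s>0$ and all $\alpha,\beta\in M$.
\end{thm}

The right side of \eqref{eqn:main1} is infinite when $\alpha=\beta$, and the
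hypothesis for \eqref{eqn:main2} is automatic when $j\ge1$.

\begin{rem}\label{rem:reductions}
We make two reductions.
\begin{enumerate}
\item Complex conjugation interchanges $L$ and $\LL$, and hence the two Kohn
Laplacians. From now on we take $\Boxb=-\LL L=L^*L$.
\item We have $\p_s^j\HH=(\LL L)^j_\alpha\HH$ and $(\LL L)_\alpha S=0$. Thus
\eqref{eqn:main2} for $j\ge1$ is the case $j=0$ for a multiindex of length
$|J|+2j$ in place of $J$. We may assume that $j=0$.
\end{enumerate}
\end{rem}

%
%
\section{Scaling}\label{sec:scaling}
\begin{defn}
A real subharmonic polynomial $q$ is \textbf{normalized} if
\[
q(z)=\sum_{j,k\ge1,\ j+k\le m}b_{jk}z^j\z^k
\qquad\text{with}\qquad \sum|b_{jk}|=1.
\]
\end{defn}
When two models are in use, a subscript indicates the polynomial. Fix
$\alpha=(z,t_1)$ and $\delta>0$, abbreviate $\Lambda=\Lambda(z,\delta)$, and
define
\[
q(\zeta)=\frac1\Lambda\sum_{j,k\ge1}a_{jk}^z\delta^{j+k}\zeta^j\bar\zeta^k,
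\qquad
\Phi(\zeta,\sigma)=\big(z+\delta\zeta,\ t_1+T(z+\delta\zeta,z)+\Lambda\sigma\big).
\]
The map $\Phi$ is a diffeomorphism of $\C\times\R$ with $\Phi(0)=\alpha$ and
constant Jacobian $|B_d(\alpha,\delta)|$. Let $\rho=2^{-m}m^{-2}$, and let
$|\cdot|$ be the Euclidean norm on $\R^3$.

\begin{lem}\label{lem:scaling}
The polynomial $q$ is normalized, and the following hold.
\begin{enumerate}
\item $L_q(f\circ\Phi)=\delta(L_pf)\circ\Phi$ and
$\LL_q(f\circ\Phi)=\delta(\LL_pf)\circ\Phi$.
\item If $d(\alpha,\beta)\le\delta$, then $|\Phi^{-1}(\beta)|\le2$. If
$d(\alpha,\beta)=\delta$, then also $|\Phi^{-1}(\beta)|\ge\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
With $h(\zeta)=\sum_{j\ge1}a_{j0}^z(\delta\zeta)^j$, Taylor's formula reads
\[
p(z+\delta\zeta)=p(z)+2\Rre h(\zeta)+\Lambda q(\zeta).
\]
So $q$ is real and subharmonic, and therefore normalized. The $\zeta$-derivative
of $T(z+\delta\zeta,z)=-2\Imm h(\zeta)$ is $ih'$, whence
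\[
L_q(f\circ\Phi)=\delta\,f_z\circ\Phi+i(h'+\Lambda q_\zeta)\,f_t\circ\Phi
=\delta(L_pf)\circ\Phi.
\]
Conjugation completes (i).

For (ii), let $\beta=(w,t_2)=\Phi(\zeta,\sigma)$. Then
$t_1-t_2+T(w,z)=-\Lambda\sigma$, so $d(\alpha,\beta)=\delta|\zeta|+\mu$ with
$\mu=\mu(z,\Lambda\sigma)$. By the definition of $\mu$,
\[
\Lambda|\sigma|=\max_{j,k\ge1}|a_{jk}^z|\mu^{j+k}.
\]
If $d(\alpha,\beta)\le\delta$, then $|\zeta|\le1$ and $\mu\le\delta$, so
$|\sigma|\le1$. If $d(\alpha,\beta)=\delta$, then $|\zeta|\ge1/2$ or
$\mu\ge\delta/2$. In the latter case $|\sigma|\ge\rho$, because the sum defining
$\Lambda$ has at most $m^2$ nonzero terms.
\end{proof}

By (i), the unitary map $f\mapsto|B_d(\alpha,\delta)|^{1/2}f\circ\Phi$ carries
$\delta^2L_p^*L_p$ to $L_q^*L_q$. In terms of kernels,
\begin{equation}\label{eqn:scaling}
K_p\big(s,\Phi(x),\Phi(y)\big)
=\frac{K_q(s/\delta^2,x,y)}{\delta^2\,|B_d(\alpha,\delta)|}.
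\end{equation}

%
%
\section{Heat kernel decay at unit scale}\label{sec:unit}
In this section $L$ and $\Boxb$ belong to a normalized polynomial $q$.
\emph{All constants are independent of $q$.} Note that the coefficients of $L$
and their derivatives are bounded on each compact set, uniformly in $q$. Let
$D_R=\{z\in\C:|z|<R\}$. The following smoothing estimate is proved in Section
\ref{sec:smooth}.

\begin{thm}\label{thm:smooth}
For each integer $k\ge0$ and each $R>0$, there are $C$ and $N$, depending only on
$m,k,R$, such that for all $s>0$ and $f\in L^2(\C\times\R)$,
\[
\|\Boxb e^{-s\Boxb}f\|_{H^k(D_R\times\R)}\le C(1+1/s)^N\|f\|_{L^2}.
\]
\end{thm}

The exponential decay comes from the Davies--Gaffney inequality, whose proof we
recall.

\begin{lem}\label{lem:gaffney}
Let $\phi\in C_c^\infty(\R^3)$ be real, with $|L\phi|\le A$. Suppose that
$f,g\in L^2$ are supported in $\{\phi=0\}$ and $\{\phi=1\}$, respectively. Then
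\[
|\la e^{-s\Boxb}f,g\ra|\le e^{-1/(4A^2s)}\|f\|\,\|g\|.
\]
\end{lem}

\begin{proof}
Let $u=e^{-s\Boxb}f$ and $\kappa>0$. Since $e^{2\kappa\phi}u$ is in the domain of
$L$,
\begin{align*}
\frac d{ds}\|e^{\kappa\phi}u\|^2
&=-2\Rre\la Lu,L(e^{2\kappa\phi}u)\ra\\
&\le-2\|e^{\kappa\phi}Lu\|^2+4\kappa A\|e^{\kappa\phi}Lu\|\,\|e^{\kappa\phi}u\|
\le2\kappa^2A^2\|e^{\kappa\phi}u\|^2.
\end{align*}
Hence $\|e^{\kappa\phi}u\|\le e^{\kappa^2A^2s}\|f\|$, and so
$|\la u,g\ra|\le e^{\kappa^2A^2s-\kappa}\|f\|\,\|g\|$. Take $\kappa=1/(2A^2s)$.
\end{proof}

\begin{prop}\label{prop:unit}
Every derivative $\p^\gamma_{x,y}K_q(s,x,y)$ is continuous on
$(0,\infty)\times\R^3\times\R^3$. Moreover, there are $c=c(m)>0$ and
$C=C(m,\gamma)$ such that
\[
|(\p^\gamma_{x,y}K_q)(s,0,y)|\le Ce^{-c/s}
\]
in each of the following cases:
\begin{enumerate}
\item $s=1$ and $|y|\le2$;
\item $0<s\le1$ and $\rho\le|y|\le2$.
\end{enumerate}
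\end{prop}

\begin{proof}
Let $\chi_1,\chi_2\in C_c^\infty(\R^3)$ be real, and let
$e_\xi(x)=e^{i\xi\cdot x}$. The Fourier transform of the compactly supported
distribution $\chi_1(x)K_q(s,x,y)\chi_2(y)$, evaluated at $(\xi,-\eta)$, is
\[
F(s,\xi,\eta)=\big\la\Boxb e^{-s\Boxb}(\chi_2e_\eta),\,\chi_1e_\xi\big\ra.
\]
If $D_R\times\R$ contains the support of $\chi_1$, integration by parts gives
$|\la u,\chi_1e_\xi\ra|\le C(1+|\xi|)^{-k}\|u\|_{H^k(D_R\times\R)}$. Thus
$|F|\le C(1+1/s)^N(1+|\xi|)^{-k}$ by Theorem \ref{thm:smooth}. Since
$\Boxb e^{-s\Boxb}$ is self-adjoint, the same holds with $\eta$ in place of
$\xi$. So for every $k$ there are $C$ and $N$ with
\begin{equation}\label{eqn:F1}
|F(s,\xi,\eta)|\le C(1+1/s)^N(1+|\xi|+|\eta|)^{-k}.
\end{equation}
As $F$ is continuous in $s$, Fourier inversion proves the continuity statement
and case (i).

For (ii), fix three cutoffs depending only on $\rho$. Let $\chi_1$ equal $1$ near
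$0$ and be supported in $\{|x|<\rho/4\}$. Let $\chi_2$ equal $1$ near
$\{\rho\le|y|\le2\}$ and be supported in $\{|y|>\rho/2\}$. Let $\phi$ equal $1$
on $\{|x|\le\rho/4\}$ and be supported in $\{|x|<\rho/2\}$. Then
$|L\phi|\le A=A(m)$. The function $f=\Boxb(\chi_2e_\eta)$ is supported in
$\{\phi=0\}$, its norm is at most $C(1+|\eta|)^2$, and
$F=\la e^{-s\Boxb}f,\chi_1e_\xi\ra$. Lemma \ref{lem:gaffney} yields
\begin{equation}\label{eqn:F2}
|F(s,\xi,\eta)|\le C(1+|\eta|)^2e^{-1/(4A^2s)}.
\end{equation}
For $s\le1$, the geometric mean of \eqref{eqn:F1} and \eqref{eqn:F2} is
\[
|F(s,\xi,\eta)|\le Cs^{-N/2}e^{-1/(8A^2s)}(1+|\xi|+|\eta|)^{1-k/2}.
\]
Choose $k=2|\gamma|+16$ and invert the Fourier transform on $\R^6$. Half of the
exponential absorbs $s^{-N/2}$, and (ii) follows with $c=1/(16A^2)$.
\end{proof}

%
%
\section{Estimates for $K(s,\alpha,\beta)$ and the proof of Theorem \ref{thm:main}}
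\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to the polynomial $p$ and make the reductions of Remark
\ref{rem:reductions}. Write $Y=X^J_\alpha X^{J'}_\beta$, $n=|J|+|J'|$, and
$d=d(\alpha,\beta)$. By \eqref{eqn:scaling} and Proposition \ref{prop:unit}, $YK$
is continuous on $(0,\infty)\times M\times M$.

Given $r>0$, scale about $\alpha$ with $\delta=\max\{d,\sqrt r\}$. By Lemma
\ref{lem:scaling}(ii), the time $r/\delta^2$ and the point $y=\Phi^{-1}(\beta)$
fall under case (i) of Proposition \ref{prop:unit} if $\delta=\sqrt r$, and under
case (ii) if $\delta=d$. Keeping $\Phi$ fixed, apply the vector fields of $q$ to
\eqref{eqn:scaling} and evaluate at $(0,y)$. By Lemma \ref{lem:scaling}(i), we
obtain
\begin{equation}\label{eqn:K}
|YK(r,\alpha,\beta)|\le\frac{Ce^{-cd^2/r}}{\delta^{n+2}|B_d(\alpha,\delta)|},
\qquad \delta=\max\{d,\sqrt r\}.
\end{equation}

It remains to integrate in $r$. For $r\ge a^2>0$ we have
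$|B_d(\alpha,\sqrt r)|\ge(r/a^2)^2|B_d(\alpha,a)|$ by \eqref{eqn:metric}, so
\begin{equation}\label{eqn:tail}
\int_{a^2}^\infty\frac{dr}{r^{1+n/2}|B_d(\alpha,\sqrt r)|}
\le\frac1{a^n|B_d(\alpha,a)|}.
\end{equation}
The spectral theorem gives
\[
e^{-s\Boxb}=I-\int_0^s\Boxb e^{-r\Boxb}\,dr=S+\int_s^\infty\Boxb e^{-r\Boxb}\,dr,
\]
where the improper integrals converge strongly. The kernel of $I$ is supported on
the diagonal. Therefore, as distributions,
\begin{align}
Y\HH(s,\cdot,\cdot)&=-\int_0^sYK(r,\cdot,\cdot)\,dr
&&\text{off the diagonal},\label{eqn:from0}\\
Y\HH(s,\cdot,\cdot)-YS&=\int_s^\infty YK(r,\cdot,\cdot)\,dr
&&\text{on }M\times M.\label{eqn:frominfty}
\end{align}
By \eqref{eqn:K} and \eqref{eqn:tail}, both integrals converge locally uniformly
on the sets indicated, so these are identities between continuous functions.

For $\alpha\neq\beta$, \eqref{eqn:K}, \eqref{eqn:tail} and \eqref{eqn:from0} give
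\[
|Y\HH(s,\alpha,\beta)|
\le Ce^{-cd^2/s}\bigg(\int_0^{d^2}\frac{dr}{d^{n+2}V(\alpha,\beta)}
+\int_{d^2}^\infty\frac{dr}{r^{1+n/2}|B_d(\alpha,\sqrt r)|}\bigg)
\le\frac{2Ce^{-cd^2/s}}{d^nV(\alpha,\beta)}.
\]
This is \eqref{eqn:main1}. When $s\le d^2$ it implies \eqref{eqn:main2}, since
then $d^nV(\alpha,\beta)\ge s^{n/2}|B_d(\alpha,\sqrt s)|$. When $s>d^2$,
\eqref{eqn:K}, \eqref{eqn:tail} and \eqref{eqn:frominfty} give
\[
|Y(\HH-S)(s,\alpha,\beta)|\le\frac C{s^{n/2}|B_d(\alpha,\sqrt s)|}
\le\frac{Ce^{c}\,e^{-cd^2/s}}{s^{n/2}|B_d(\alpha,\sqrt s)|},
\]
which is \eqref{eqn:main2} if $YS=0$.
\end{proof}

\begin{rem}
Some iterated commutator of $L$ and $\LL$ is a nonzero constant multiple of
$\p_t$. The proof therefore shows that $\HH$ is smooth off the diagonal and that
$\HH-S$ is smooth everywhere. If $YS$ is only assumed to vanish off the diagonal,
then $Y(\HH-S)$ is a smooth extension of $Y\HH$ that satisfies
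\eqref{eqn:main2}. Letting $s\to\infty$ in \eqref{eqn:main1} recovers the known
bound $|YS|\le Cd^{-n}V^{-1}$ for the Szeg\"o kernel \cite{NRSW89}.
\end{rem}

%
%
\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}
Let $q$ be normalized, and write $Z=Z_{\tau q}$, $\ZZ=\ZZ_{\tau q}$, and
$\la\tau\ra=1+|\tau|$. The formal adjoint of $Z$ is $-\ZZ$. We denote the norms
of $L^2(\C)$, $L^2(D_R)$, and $H^k(D_R)$ by $\|\cdot\|$, $\|\cdot\|_R$, and
$\|\cdot\|_{k,R}$. Constants are independent of both $q$ and $\tau$.

\subsection{A small power of $\tau$}
\begin{lem}\label{lem:gain}
Let $\ep=2^{1-m}$. There is $C=C(m,R)$ such that for $v\in C_c^\infty(D_R)$,
\[
\la\tau\ra^\ep\|v\|\le
\begin{cases}
C(\|v\|+\|Zv\|)&\text{if }\tau\ge0,\\
C(\|v\|+\|\ZZ v\|)&\text{if }\tau<0.
\end{cases}
\]
\end{lem}

\begin{proof}
The complex conjugate of $\ZZ_{\tau q}v$ is $Z_{-\tau q}\bar v$, so we may assume
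that $\tau\ge0$. We may also assume that $\|v\|+\|Zv\|=1$. Put
$\lambda=q_{z\z}\ge0$. Since $[Z,\ZZ]=2\tau\lambda$,
\[
\|Zv\|^2=\|\ZZ v\|^2+2\tau\int_\C\lambda|v|^2.
\]
As $\lambda\le C$ on $D_R$, this shows that $\|\ZZ v\|\le1$ and
$\|\lambda v\|\le C\la\tau\ra^{-1/2}$.

Let $\p$ denote differentiation in $\Rre z$ or $\Imm z$. From
$\p_z|v|^2=\bar v\,Zv+v\,\overline{\ZZ v}$ we get
$\big|\p|v|^2\big|\le2|v|(|Zv|+|\ZZ v|)$. If $g=\p^\gamma\lambda$ is any
derivative of $\lambda$ in the real coordinates, then
\[
\|(\p g)v\|^2=-\int_\C g\,\big((\p^2g)|v|^2+(\p g)\,\p|v|^2\big)\le C\|gv\|.
\]
By induction, $\|(\p^\gamma\lambda)v\|\le C\la\tau\ra^{-1/2^{|\gamma|+1}}$, which
is at most $C\la\tau\ra^{-\ep}$ when $|\gamma|\le m-2$.

Finally, $\lambda=\sum jk\,b_{jk}z^{j-1}\z^{k-1}$ has degree at most $m-2$. The
normalization of $q$ and Taylor's formula about $z\in D_R$ give
\[
1\le C\sum_{|\gamma|\le m-2}|\p^\gamma\lambda(0)|
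\le C'\sum_{|\gamma|\le m-2}|\p^\gamma\lambda(z)|.
\]
Multiplying by $|v(z)|$ and taking norms, we obtain
$\|v\|\le C\la\tau\ra^{-\ep}$.
\end{proof}

\subsection{Rapid decay in $\tau$}
Let $Z_j=Z$ for even $j$ and $Z_j=\ZZ$ for odd $j$.

\begin{lem}\label{lem:chain}
Suppose that $v_0,v_1,\ldots\in L^2(\C)$ satisfy $v_{j+1}=Z_jv_j$ as
distributions. For all integers $j\ge1$ and $k,\ell\ge0$ and all $R>0$, there are
$C$ and $N$, depending only on $m,j,k,\ell,R$, such that
\begin{equation}\label{eqn:chain}
\la\tau\ra^\ell\|v_j\|_{k,R}\le C\sum_{i=0}^N\|v_i\|.
\end{equation}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(D_{R+1})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $D_R$.
By Plancherel's theorem on $\C$,
$\|g\|_{H^{k+1}}\le C(\|\p_zg\|_{H^k}+\|g\|_{H^k})$, and the same is true with
$\p_{\z}$. Taking $g=\chi v_j$ gives
\[
\|v_j\|_{k+1,R}\le C\big(\|v_{j+1}\|_{k,R+1}+\la\tau\ra\|v_j\|_{k,R+1}\big),
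\qquad j\ge0.
\]
Induction on $k$ shows that every $v_j$ is smooth, and that it suffices to prove
\eqref{eqn:chain} for $k=0$ and all $j\geq1$, $\ell$, and $R$.

The formal adjoint of $Z_j$ is $-Z_{j+1}$, so
\[
\|\chi v_{j+1}\|^2=-\la v_j,Z_{j+1}(\chi^2v_{j+1})\ra
\le\|v_j\|_{R+1}\big(\|v_{j+2}\|_{R+1}+C\|\chi v_{j+1}\|\big).
\]
Thus each term of the sequence is controlled by its two neighbors:
\begin{equation}\label{eqn:neighbors}
\|v_{j+1}\|_R\le C\big(\|v_j\|_{R+1}+\|v_{j+2}\|_{R+1}\big),\qquad j\ge0.
\end{equation}

Call $j\ge0$ \emph{good} if $j$ is even and $\tau\ge0$, or if $j$ is odd and
$\tau<0$. For good $j$, apply Lemma \ref{lem:gain} to $\chi v_j$ and then use
\eqref{eqn:neighbors}:
\[
\la\tau\ra^\ep\|v_j\|_R\le C\big(\|v_j\|_{R+1}+\|v_{j+1}\|_{R+1}\big)
\le C'\big(\|v_j\|_{R+2}+\|v_{j+2}\|_{R+2}\big).
\]
Both indices on the far right are good, so we may iterate. After $\nu$ steps,
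\[
\la\tau\ra^{\nu\ep}\|v_j\|_R\le C\sum_{i=0}^{\nu}\|v_{j+2i}\|_{R+2\nu}.
\]
Taking $\nu\ge\ell/\ep$ proves \eqref{eqn:chain} for $k=0$ and good $j$. If
$j\ge1$ is not good, then $j-1$ and $j+1$ are, and \eqref{eqn:neighbors} finishes
the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:smooth}}
Let $u_0=e^{-s\Boxb}f$, and define $u_1=Lu_0$, $u_2=\LL u_1$, $u_3=Lu_2$, and so
on. Then $u_{2i}=(-\Boxb)^iu_0$. Since $\|Lu\|_{L^2}=\|\Boxb^{1/2}u\|_{L^2}$, the
spectral theorem gives
\[
\|u_j\|_{L^2(\R^3)}=\|\Boxb^{j/2}e^{-s\Boxb}f\|_{L^2(\R^3)}
\le C_js^{-j/2}\|f\|_{L^2(\R^3)}.
\]
For almost every $\tau$, the functions $v_j=\hat u_j(\cdot,\tau)$ satisfy the
hypothesis of Lemma \ref{lem:chain}. To see this, approximate each $u_j$ by test
functions in the graph norm of $L$ or $\LL$, and pass to a subsequence along which
the partial Fourier transforms converge in $L^2(\C)$ for almost every $\tau$.

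Now apply \eqref{eqn:chain} with $j=2$ and $\ell=k$, square, and integrate in
$\tau$. By Plancherel's theorem,
\[
\|u_2\|_{H^k(D_R\times\R)}^2
\le C\int_\R\la\tau\ra^{2k}\|\hat u_2(\cdot,\tau)\|_{k,R}^2\,d\tau
\le C\sum_{i=0}^N\|u_i\|_{L^2(\R^3)}^2
\le C(1+1/s)^N\|f\|_{L^2(\R^3)}^2.
\]
Since $u_2=-\Boxb e^{-s\Boxb}f$, Theorem \ref{thm:smooth} is proved. \qed

\begin{thebibliography}{NRSW89}

\bibitem[BR10]{BoRa10}
A.~Boggess and A.~Raich.
\newblock Heat kernels, smoothness estimates and exponential decay.
\newblock arXiv:1004.0193, 2010.

\bibitem[CNS92]{CNS92}
D.-C. Chang, A.~Nagel, and E.M. Stein.
\newblock Estimates for the $\bar\partial$-{N}eumann problem in pseudoconvex
domains of finite type in $\C^2$.
\newblock {\em Acta Math.}, 169:153--228, 1992.

\bibitem[CS08]{CoSi08}
T.~Coulhon and A.~Sikora.
\newblock Gaussian heat kernel upper bounds via the {P}hragm\'en--{L}indel\"of
theorem.
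\newblock {\em Proc.\ Lond.\ Math.\ Soc.}, 96:507--544, 2008.

\bibitem[Dav92]{Dav92}
E.B. Davies.
\newblock Heat kernel bounds, conservation of probability and the {F}eller
property.
\newblock {\em J.\ Anal.\ Math.}, 58:99--119, 1992.

\bibitem[Gaf59]{Gaf59}
M.P. Gaffney.
\newblock The conservation property of the heat equation on {R}iemannian
manifolds.
\newblock {\em Comm.\ Pure Appl.\ Math.}, 12:1--11, 1959.

\bibitem[JSC86]{JeSa86}
D.~Jerison and A.~S\'anchez-Calle.
\newblock Estimates for the heat kernel for a sum of squares of vector fields.
\newblock {\em Indiana Univ.\ Math.\ J.}, 35:835--854, 1986.

\bibitem[Koh79]{Koh79}
J.J. Kohn.
\newblock Subellipticity of the $\bar\partial$-{N}eumann problem on
pseudo-convex domains: sufficient conditions.
\newblock {\em Acta Math.}, 142:79--122, 1979.

\bibitem[Koh85]{Koh85}
J.J. Kohn.
\newblock Estimates for $\bar\partial_b$ on pseudoconvex {CR} manifolds.
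\newblock {\em Proc.\ Sympos.\ Pure Math.}, 43:207--217, 1985.

\bibitem[NRSW89]{NRSW89}
A.~Nagel, J.-P. Rosay, E.M. Stein, and S.~Wainger.
\newblock Estimates for the {B}ergman and {S}zeg\"o kernels in $\C^2$.
\newblock {\em Ann.\ of Math.}, 129:113--149, 1989.

\bibitem[NS01]{NaSt01}
A.~Nagel and E.M. Stein.
\newblock The $\Box_b$-heat equation on pseudoconvex manifolds of finite type in
$\C^2$.
\newblock {\em Math.\ Z.}, 238:37--88, 2001.

\bibitem[NSW85]{NSW85}
A.~Nagel, E.M. Stein, and S.~Wainger.
\newblock Balls and metrics defined by vector fields {I}: Basic properties.
\newblock {\em Acta Math.}, 155:103--147, 1985.

\bibitem[Rai06]{Rai06}
A.~Raich.
\newblock Heat equations in $\R\times\C$.
\newblock {\em J.\ Funct.\ Anal.}, 240:1--35, 2006.

\bibitem[Rai07]{Rai07}
A.~Raich.
\newblock Heat equations and the weighted $\bar\partial$-problem.
\newblock arXiv:0704.2768, 2007.

\bibitem[Sik04]{Sik04}
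A.~Sikora.
\newblock Riesz transform, {G}aussian bounds and the method of wave equation.
\newblock {\em Math.\ Z.}, 247:643--662, 2004.

\bibitem[Str09]{Str09}
B.~Street.
\newblock The $\Box_b$ heat equation and multipliers via the wave equation.
\newblock {\em Math.\ Z.}, 263:861--886, 2009.

\bibitem[Str24]{Str24}
B.~Street.
\newblock Hypoellipticity and higher order {G}aussian bounds.
\newblock arXiv:2410.14456, 2024.

\end{thebibliography}

\end{document}
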